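\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{SUBSAMPLING FOR MULTISCALE DIFFUSIONS:\\ AN ELEMENTARY PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pavliotis and Stuart showed that the homogenized drift and diffusion coefficients of a
particle in a two-scale potential can be recovered by the classical estimators, provided
that the path is subsampled. We give a short proof of this result, based on It\^o's formula
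and one summation by parts. It needs no time change, ergodic theorem, central limit theorem
or spectral gap. It also gives explicit error bounds, and it enlarges the admissible range
of sampling intervals from $\eps\ll\delta\ll1$ to $\eps^2\ll\delta\ll1$, the range that
they expected to be the correct one.
\end{abstract}

\section{Introduction}\label{sec:intro}

A coarse-grained stochastic model describes a system only on long time scales, whereas the
usual estimators for diffusions are built from the shortest increments available. A common
remedy is to discard most of the observations. This is familiar in econometrics \cite{ZMA},
and it was put on a rigorous footing for homogenization problems by Pavliotis and Stuart
\cite{PS}. The purpose of this paper is to give a simpler proof of their theorem.

The analysis of \cite{PS} was extended to general fast/slow systems in \cite{PPS}, where a
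Poincar\'e inequality uniform in the scale parameter is among the hypotheses. Ergodic and
central limit theorems in which the time horizon grows as the scale parameter shrinks are
proved in \cite{BK}. Subsampled quadratic variations have been studied for other models in
\cite{CP,Pap,AM}. Another line of work changes the estimator, by filtering the data
\cite{AGPSZ,GZ} or by using eigenfunctions of the homogenized generator \cite{APZ}. In
particular, \cite{GZ} treats moving averages of width $\eps^\zeta$ for all $\zeta\in(0,2)$,
with the time horizon sent to infinity first. For the subsampled estimators themselves, both
\cite{AGPSZ} and \cite{GZ} rely on \cite{PS}, and hence on the restriction $\zeta<1$.

The data are generated by the Langevin equation
\begin{equation}\label{e:main}
dx=-\alpha\nabla V(x)\,dt-\frac1\eps\nabla p\Big(\frac x\eps\Big)dt+\sqrt{2\sigma}\,d\beta ,
\end{equation}
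where $\alpha,\sigma>0$, $\eps\in(0,1]$, $\beta$ is a standard Brownian motion in $\R^d$
and $p$ has period $L$ in each coordinate. We suppress the dependence of $x$ on $\eps$. When
$d=1$, the homogenized equation \cite{BLP} is
\begin{equation}\label{e:hom}
dX=-AV'(X)\,dt+\sqrt{2\Sigma}\,d\beta,\qquad A=\alpha K,\quad \Sigma=\sigma K,
\end{equation}
with
\begin{equation}\label{e:K}
K=\frac{L^2}{Z\widehat Z},\qquad Z=\int_0^Le^{-p(y)/\sigma}dy,\qquad
\widehat Z=\int_0^Le^{p(y)/\sigma}dy .
\end{equation}
One fits \eqref{e:hom} to a path of \eqref{e:main} observed at intervals $\delta$.
Informally, the outcome is as follows.

\begin{theorem}\label{t:loose1}
Estimators that use the whole path return $\alpha$ and $\sigma$.
\end{theorem}

\begin{theorem}\label{t:loose2}
Estimators that use a sampling interval $\eps^2\ll\delta\ll1$ return $A$ and $\Sigma$.
\end{theorem}

The first statement is straightforward, and the work lies in the second. It is proved in
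\cite{PS} for $\delta=\eps^\zeta$ with $0<\zeta<1$, by expanding each increment of the path.
The martingale part of the increment is compared with a Gaussian variable, through a time
change and the H\"older continuity of Brownian paths. The drift part is estimated
separately. The increments are then summed by means of the martingale central limit theorem
and the ergodic theorem, although the process changes with the number of observations.

We estimate the sum as a whole. There is an explicit process $z$, within $C\eps$ of $x$,
whose equation has no singular drift. A summation by parts shows that, for Lipschitz $f$,
\[
\sum_n f(x_n)(x_{n+1}-x_n)\approx\int_0^Tf(x)\,dz,\qquad x_n=x(n\delta),
\]
as soon as $\eps^2\ll\delta\ll1$. The choice $f(x)=x$ handles the diffusion estimator and
the choice $f=V'$ handles the drift estimator. The denominator of the latter cancels, so we
need only keep it away from zero. This follows from It\^o's formula for $z^2$, which takes
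the place of ergodic theory.

The ingredients are classical. The process $z$ is the harmonic coordinate of homogenization
theory \cite{BLP}, and its equation appears in \cite[Section 5]{PS}. Averaging by means of
an auxiliary Poisson equation is standard; see \cite[Lemma 5.6]{PS} and
\cite[Section 2]{PPS}. Integration by parts against a uniformly small perturbation of the
integrator is familiar from limit theorems for stochastic integrals \cite{KP}, and our bound
on the denominator is a version of the virial identity. The contribution here is to combine
them so that no analysis of the law of an increment is required. To our knowledge the
resulting theorems are new, for this model, when $1\le\zeta<2$.

Section \ref{sec:est} recalls the estimators and Section \ref{sec:results} states the
theorems. Section \ref{sec:prelim} introduces $z$ and formulates two propositions, which are
proved in Section \ref{sec:props}. The theorems are deduced in Section \ref{sec:proofs}, and
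Section \ref{sec:conc} lists some remaining questions. Results of \cite{PS} are numbered as
in the arXiv version, and none of them is used in our proofs. Our hypotheses are those of
\cite{PS}.

\begin{assumptions}\label{a:1}
The functions $p$ and $V$ are smooth, $p$ is periodic, $\nabla V$ is globally Lipschitz, and
there are $a,b>0$ such that
\begin{equation}\label{e:diss}
\la\nabla V(x),x\ra\ge b|x|^2-a\qquad\text{for all }x\in\R^d .
\end{equation}
The initial condition is independent of $\beta$ and is drawn from the invariant measure
$\mu^\eps(dx)\propto e^{-U(x)/\sigma}dx$, where $U(x)=\alpha V(x)+p(x/\eps)$.
\end{assumptions}

\section{The Estimators}\label{sec:est}

Let $x_n=x(n\delta)$ for $0\le n\le N$, and put $T=N\delta$. All sums run over
$0\le n\le N-1$. The quadratic variation estimator of the diffusion coefficient and the
discretized maximum likelihood estimator of the drift coefficient are
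\begin{equation}\label{e:discrete}
\widehat\Sigma_{N,\delta}=\frac1{2Td}\sum_n|x_{n+1}-x_n|^2,\qquad
\widehat A_{N,\delta}=-\frac{\sum_n\la\nabla V(x_n),x_{n+1}-x_n\ra}
{\delta\sum_n|\nabla V(x_n)|^2}.
\end{equation}
A quotient with vanishing denominator is set to zero. For a continuously observed path,
\cite{PS} considers the two drift estimators
\begin{equation}\label{e:cont}
\widehat A_T=-\frac{\int_0^T\la\nabla V(x),dx\ra}{\int_0^T|\nabla V(x)|^2dt},\qquad
\widetilde A_T=\widehat\Sigma\,\frac{\int_0^T\Delta V(x)\,dt}{\int_0^T|\nabla V(x)|^2dt},
\end{equation}
where $\widehat\Sigma$ is a given value for the diffusion coefficient.

\section{Statement of Main Results}\label{sec:results}

Assumptions \ref{a:1} are in force throughout. We begin with the precise form of Theorem
\ref{t:loose1}, which is \cite[Theorem 4.1]{PS}.

\begin{theorem}\label{t:bias}
In any dimension, $\lim_{\eps\to0}\lim_{T\to\infty}\widehat A_T=\alpha$ almost surely. For
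fixed $\eps$ and $T=N\delta$, $\lim_{N\to\infty}\widehat\Sigma_{N,\delta}=\sigma$ almost
surely.
\end{theorem}

The next two theorems make up Theorem \ref{t:loose2}. For them we fix any $T_0>0$, assume
\begin{equation}\label{e:regime}
d=1,\qquad \eps^2\le\delta\le1,\qquad T=N\delta\ge T_0,
\end{equation}
and write
\[
\eta=\sqrt\delta+\frac{\eps}{\sqrt\delta}.
\]
Constants $C$ may depend on $\alpha,\sigma,V,p$ and $T_0$, but never on $\eps$, $\delta$ or
$N$.

\begin{theorem}\label{t:drift}
Under \eqref{e:regime},
\[
\E\min\big\{1,|\widehat A_{N,\delta}-A|\big\}\le C\big(\eta+T^{-1/2}\big).
\]
In particular, if $\delta=\eps^\zeta$ and $N=\lfloor\eps^{-\gamma}\rfloor$ with $0<\zeta<2$
and $\gamma>\zeta$, then $\widehat A_{N,\delta}\to A$ in probability as $\eps\to0$.
\end{theorem}

\begin{theorem}\label{t:diff}
Under \eqref{e:regime},
\[
\E|\widehat\Sigma_{N,\delta}-\Sigma|\le C\eta .
\]
In particular, if $T$ is fixed and $\delta=\eps^\zeta$ with $0<\zeta<2$, then
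$\widehat\Sigma_{N,\delta}\to\Sigma$ in $L^1$ as $\eps\to0$.
\end{theorem}

\begin{remark}
Theorems 4.2 and 4.3 of \cite{PS} assert convergence in law for $0<\zeta<1$, and are
therefore special cases. Since $\eta\to0$ exactly when $\delta\to0$ and
$\eps^2/\delta\to0$, we also obtain the extension proposed in \cite[Remark 4.4]{PS}.
\end{remark}

The last statement contains \cite[Theorem 4.5]{PS}.

\begin{theorem}\label{t:second}
In any dimension,
$\lim_{\eps\to0}\lim_{T\to\infty}\widetilde A_T=\widehat\Sigma\,\alpha/\sigma$ almost surely.
\end{theorem}

\section{Preliminary Results}\label{sec:prelim}

Integrating \eqref{e:diss} along rays gives $V(x)\ge b|x|^2/4-C$. As $p$ is bounded, the
density of $\mu^\eps$ is at most $Ce^{-c|x|^2}$, with $C$ and $c>0$ independent of $\eps$. By
stationarity,
\begin{equation}\label{e:mom}
\E|x(t)|^4\le C\qquad\text{for all }t\ge0 .
\end{equation}

From here until the end of Section \ref{ss:drift} we assume \eqref{e:regime}. Thus
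$\eps\le\sqrt\delta\le\eta$ and $1+\sqrt T\le CT$. For a random variable $Y$,
\[
Y=\OO(r)\quad\text{means}\quad\E|Y|\le Cr .
\]
We put $y=x/\eps$, and we omit the time argument inside integrals.

The generator of \eqref{e:main} is $\LL u=\sigma u''-\big(\alpha V'+\eps^{-1}p'(y)\big)u'$.
If $u'(x)=f(x)\psi(y)$ with $f,\psi\in C^1$, then
\begin{equation}\label{e:gen}
\LL u=\frac1\eps\,f(x)\,(\sigma\psi'-p'\psi)(y)+(\sigma f'-\alpha V'f)(x)\,\psi(y).
\end{equation}
The singular term vanishes when $\psi$ is the periodic function
\[
q(y)=\frac{L}{\widehat Z}\,e^{p(y)/\sigma}.
\]
Write $\overline H=Z^{-1}\int_0^LH(y)e^{-p(y)/\sigma}dy$ for the Gibbs average of a periodic
function $H$. Directly from \eqref{e:K},
\begin{equation}\label{e:avg}
\frac1L\int_0^Lq(y)\,dy=1,\qquad \overline{q}=\overline{q^2}=K .
\end{equation}
Define
\[
z(t)=\int_0^{x(t)}q(s/\eps)\,ds .
\]
The first identity in \eqref{e:avg}, and It\^o's formula with \eqref{e:gen} for $f=1$ and
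$\psi=q$, give
\begin{equation}\label{e:z}
|z-x|\le C\eps,\qquad dz=-\alpha V'(x)q(y)\,dt+\sqrt{2\sigma}\,q(y)\,d\beta .
\end{equation}

\begin{lemma}\label{l:basic}
(i) If $|t-s|\le\delta$, then $\E|x(t)-x(s)|^2\le C\delta$.

(ii) If $g$ is progressively measurable and $\E g(t)^2\le r^2$ for all $t$, then
$\int_0^Tg\,dz=\OO(rT)$.
\end{lemma}

\begin{proof}
The function $q$ is bounded, and $\E V'(x(t))^2\le C$ by \eqref{e:mom}. Apply the
Cauchy--Schwarz inequality to the drift in \eqref{e:z} and the It\^o isometry to the noise.
This gives the bound $C(\eps^2+\delta^2+\delta)$ in (i) and the bound $Cr(T+\sqrt T)$ in
(ii).
\end{proof}

The theorems on subsampling rest on the next two propositions, in which the constants also
depend on $f$ and $H$. The first removes the sampling and the second removes the
oscillations.

\begin{prop}\label{p:sum}
If $f$ is Lipschitz, then
\[
\sum_nf(x_n)(x_{n+1}-x_n)=\int_0^Tf(x)\,dz+\OO(\eta T).
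\]
\end{prop}

\begin{prop}\label{p:avg}
Let $H$ be continuous and $L$-periodic, and let $f\in C^1(\R)$ satisfy
$|f(x)|+|f'(x)|\le C(1+x^2)$. Then
\[
\int_0^Tf(x)H(y)\,dt=\overline H\int_0^Tf(x)\,dt+\OO(\eps T).
\]
\end{prop}

\section{Proof of Propositions \ref{p:sum} and \ref{p:avg}}\label{sec:props}

\subsection{Proof of Proposition \ref{p:sum}}

Let $r_n=x_n-z(n\delta)$, so that $|r_n|\le C\eps$, and let $g(t)=f(x_n)-f(x(t))$ for
$n\delta\le t<(n+1)\delta$. Then
\[
\sum_nf(x_n)(x_{n+1}-x_n)-\int_0^Tf(x)\,dz=\int_0^Tg\,dz+\sum_nf(x_n)(r_{n+1}-r_n).
\]
By the two parts of Lemma \ref{l:basic}, the integral on the right is $\OO(\sqrt\delta\,T)$.
Summing by parts, the last sum equals
\[
f(x_N)r_N-f(x_0)r_0-\sum_n\big(f(x_{n+1})-f(x_n)\big)r_{n+1}.
\]
By \eqref{e:mom} and Lemma \ref{l:basic}(i), this is
$\OO(\eps+N\eps\sqrt\delta)=\OO(\eps T/\sqrt\delta)$. \qed

\subsection{Proof of Proposition \ref{p:avg}}

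Set
\[
\psi(y)=\frac1\sigma\,e^{p(y)/\sigma}\int_0^y\big(H(s)-\overline H\big)e^{-p(s)/\sigma}ds,
\qquad u(x)=\eps\int_0^xf(s)\psi(s/\eps)\,ds .
\]
The first integral vanishes over a period, so $\psi$ is periodic and hence bounded. Moreover
$\sigma\psi'-p'\psi=H-\overline H$. By \eqref{e:gen} and It\^o's formula,
\begin{align*}
\int_0^Tf(x)\big(H(y)-\overline H\big)dt={}&u(x(T))-u(x(0))
-\eps\sqrt{2\sigma}\int_0^Tf(x)\psi(y)\,d\beta\\
&-\eps\int_0^T(\sigma f'-\alpha V'f)(x)\,\psi(y)\,dt .
\end{align*}
Both $|u|/\eps$ and $|\sigma f'-\alpha V'f|$ are at most $C(1+|x|^3)$, and
$f^2\le C(1+x^4)$. By \eqref{e:mom} and the It\^o isometry, the right-hand side is
$\OO\big(\eps(1+\sqrt T+T)\big)=\OO(\eps T)$. \qed

\section{Proof of Main Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{t:diff}}

It\^o's formula for $z^2$, followed by Proposition \ref{p:avg} with $f=1$ and $H=q^2$, gives
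\begin{equation}\label{e:z2}
z(T)^2-z(0)^2-2\int_0^Tz\,dz=2\sigma\int_0^Tq(y)^2dt=2\Sigma T+\OO(\eps T).
\end{equation}
The discrete counterpart is the algebraic identity
\[
x_N^2-x_0^2-2\sum_nx_n(x_{n+1}-x_n)=\sum_n(x_{n+1}-x_n)^2=2\widehat\Sigma_{N,\delta}T .
\]
The two left-hand sides differ by $\OO(\eta T)$. Indeed, Proposition \ref{p:sum} replaces
$\sum_nx_n(x_{n+1}-x_n)$ by $\int_0^Tx\,dz$, Lemma \ref{l:basic}(ii) gives
$\int_0^T(x-z)\,dz=\OO(\eps T)$, and $x(t)^2-z(t)^2=\OO(\eps)$ for every $t$. Now divide by
$2T$. \qed

\subsection{Proof of Theorem \ref{t:drift}}\label{ss:drift}

Put $\theta=\eta+T^{-1/2}$ and $D=N^{-1}\sum_nV'(x_n)^2$. Since $V'$ is Lipschitz, Lemma
\ref{l:basic}(i), \eqref{e:mom} and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:D}
\frac1T\int_0^TV'(x)^2dt=D+\OO(\sqrt\delta).
\end{equation}
We apply in turn Proposition \ref{p:sum}, equation \eqref{e:z} with the It\^o isometry, and
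Proposition \ref{p:avg} with $f=(V')^2$ and $H=q$:
\begin{align*}
\widehat A_{N,\delta}D&=-\frac1T\int_0^TV'(x)\,dz+\OO(\eta)
=\frac\alpha T\int_0^TV'(x)^2q(y)\,dt+\OO(\theta)\\
&=\frac{\alpha K}T\int_0^TV'(x)^2dt+\OO(\theta).
\end{align*}
Together with \eqref{e:D}, this says that
\begin{equation}\label{e:num}
(\widehat A_{N,\delta}-A)D=\OO(\theta).
\end{equation}

It remains to bound $D$ from below. Substitute \eqref{e:z} for $dz$ in \eqref{e:z2} and
divide by $2T$. The boundary terms and the stochastic integral are $\OO(T^{-1/2})$, so
\begin{equation}\label{e:virial}
\frac\alpha T\int_0^Tz\,V'(x)q(y)\,dt=\Sigma+\OO(\theta).
\end{equation}
By \eqref{e:diss} we have $|x|\le C(1+|V'(x)|)$, and the same bound holds for $|z|$. Hence,
for some constant $C_1>0$,
\[
\alpha z\,V'(x)q(y)\le C\big(|V'(x)|+V'(x)^2\big)\le\frac\Sigma2+C_1V'(x)^2 .
\]
With \eqref{e:virial} and \eqref{e:D} this yields $C_1D\ge\Sigma/2-R$, where
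$R=\OO(\theta)$. Let $c=\Sigma/(4C_1)$. Markov's inequality gives
$\PP(D<c)\le\PP(R>\Sigma/4)\le C\theta$, and so, by \eqref{e:num},
\[
\E\min\big\{1,|\widehat A_{N,\delta}-A|\big\}
\le\PP(D<c)+\frac1c\,\E\big|(\widehat A_{N,\delta}-A)D\big|\le C\theta .
\]
If $\delta=\eps^\zeta$ and $N=\lfloor\eps^{-\gamma}\rfloor$ with $0<\zeta<2$ and
$\gamma>\zeta$, then $\eta\to0$ and $T\to\infty$, so $\theta\to0$. \qed

\subsection{Proof of Theorems \ref{t:bias} and \ref{t:second}}

These two results are independent of the preceding argument. We include them for
completeness; the treatment of the drift is essentially that of \cite{PS}.

Fix $\eps$. A stationary diffusion with smooth Lipschitz drift and constant nondegenerate
noise is ergodic \cite[Chapter 4]{Kh}, so time averages of $\mu^\eps$-integrable functions
converge almost surely to their $\mu^\eps$-averages. The numerator of $\widehat A_T$ is
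\[
-\int_0^T\la\nabla V,dx\ra
=\int_0^T\la\nabla V,\nabla U\ra\,dt-\sqrt{2\sigma}\int_0^T\la\nabla V,d\beta\ra .
\]
The last integral is a martingale whose bracket is the denominator of $\widehat A_T$. The
bracket tends to infinity, so their ratio tends to zero almost surely. Integration by parts
gives $\int\la\nabla V,\nabla U\ra\,d\mu^\eps=\sigma\int\Delta V\,d\mu^\eps$. Therefore,
almost surely as $T\to\infty$,
\[
\widehat A_T\to\sigma\kappa_\eps,\qquad\widetilde A_T\to\widehat\Sigma\,\kappa_\eps,\qquad
\kappa_\eps=\frac{\int\Delta V\,e^{-\alpha V/\sigma}e^{-p(x/\eps)/\sigma}dx}
{\int|\nabla V|^2e^{-\alpha V/\sigma}e^{-p(x/\eps)/\sigma}dx}.
\]
By the Riemann--Lebesgue lemma, as $\eps\to0$ the periodic factor in each integral may be
replaced by its mean, which cancels. A second integration by parts gives
\[
\lim_{\eps\to0}\kappa_\eps
=\frac{\int\Delta V\,e^{-\alpha V/\sigma}dx}{\int|\nabla V|^2e^{-\alpha V/\sigma}dx}
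=\frac\alpha\sigma .
\]
This proves both statements about the drift.

Finally, fix $\eps$ and $T$. The drift contributions to the increments $x_{n+1}-x_n$ have
sum of squares at most $\delta\int_0^T|\nabla U(x)|^2dt$, which tends to zero as
$N\to\infty$. The variable $Q_N=(Td)^{-1}\sum_n|\beta((n+1)\delta)-\beta(n\delta)|^2$ is an
average of $Nd$ independent squared standard Gaussians. Thus $\E(Q_N-1)^4\le CN^{-2}$, which
is summable, and $Q_N\to1$ almost surely. The triangle inequality in $\ell^2$ now gives
$\widehat\Sigma_{N,\delta}\to\sigma$ almost surely. \qed

\section{Conclusions and Future Work}\label{sec:conc}

The proof gives the following picture of subsampling.
\begin{itemize}
\item When $\eps^2\ll\delta\ll1$, a Riemann sum in the data $x$ approximates an It\^o
integral against the harmonic coordinate $z$. Both estimators are instances of this fact.
\item Bounding the increments of $x-z$ one at a time costs $\eps/\delta$ per unit time.
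Summing by parts first costs $\eps/\sqrt\delta$, which accounts for the wider range of
sampling intervals.
\item Theorems \ref{t:drift} and \ref{t:diff} use stationarity only through the moment bound
\eqref{e:mom}. No information about mixing is needed.
\end{itemize}
Two questions are not addressed here.
\begin{itemize}
\item We do not claim that the error bounds are sharp. They are smallest at $\delta=\eps$,
but this need not be the optimal sampling interval.
\item Like their counterparts in \cite{PS}, the subsampling theorems are one-dimensional. In
higher dimensions $q$ and $\psi$ must be replaced by solutions of cell problems, and the
coefficients to be estimated are matrices.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AGPSZ} A.~Abdulle, G.~Garegnani, G.~A. Pavliotis, A.~M. Stuart and A.~Zanoni.
Drift estimation of multiscale diffusions based on filtered data. arXiv:2009.13457, 2020.

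\bibitem{APZ} A.~Abdulle, G.~A. Pavliotis and A.~Zanoni. Eigenfunction martingale estimating
functions and filtered data for drift estimation of discretely observed multiscale
diffusions. arXiv:2104.10587, 2021.

\bibitem{AM} P.~R. Alonso-Martin. Statistical inference for homogenization limits driven by
Wiener or Hermite processes. arXiv:2604.27242, 2026.

\bibitem{BLP} A.~Bensoussan, J.-L. Lions and G.~Papanicolaou. \emph{Asymptotic Analysis for
Periodic Structures}. North-Holland, 1978.

\bibitem{BK} J.~I. Borodavka and S.~Krumscheid. Limit theorems for one-dimensional
homogenized diffusion processes. arXiv:2503.06691, 2025.

\bibitem{CP} C.~J. Cotter and G.~A. Pavliotis. Estimating eddy diffusivities from noisy
Lagrangian observations. \emph{Commun. Math. Sci.}, 7:805--838, 2009.

\bibitem{GZ} G.~Garegnani and A.~Zanoni. Robust estimation of effective diffusions from
multiscale data. arXiv:2109.03132, 2021.

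\bibitem{Kh} R.~Khasminskii. \emph{Stochastic Stability of Differential Equations}. Second
edition, Springer, 2012.

\bibitem{KP} T.~G. Kurtz and P.~Protter. Weak limit theorems for stochastic integrals and
stochastic differential equations. \emph{Ann. Probab.}, 19:1035--1070, 1991.

\bibitem{Pap} A.~Papavasiliou. Coarse-grained modeling of multiscale diffusions: the
$p$-variation estimates. arXiv:1002.3241, 2010.

\bibitem{PPS} A.~Papavasiliou, G.~A. Pavliotis and A.~M. Stuart. Maximum likelihood drift
estimation for multiscale diffusions. \emph{Stochastic Process. Appl.}, 119:3173--3210, 2009.

\bibitem{PS} G.~A. Pavliotis and A.~M. Stuart. Parameter estimation for multiscale
diffusions. \emph{J. Stat. Phys.}, 127:741--781, 2007. arXiv:math/0603668.

\bibitem{ZMA} L.~Zhang, P.~A. Mykland and Y.~A\"{\i}t-Sahalia. A tale of two time scales:
determining integrated volatility with noisy high-frequency data. \emph{J. Amer. Statist.
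Assoc.}, 100:1394--1411, 2005.

\end{thebibliography}
\end{document}
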